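\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathcal{I}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[A short proof of the splash singularity for viscous MHD]
{A short proof of the splash singularity for free boundary viscous MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hao and Yang: the free surface of a
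two-dimensional incompressible, viscous and non-resistive conducting fluid can
self-intersect in finite time while it stays regular. One initial domain
serves for all initial magnetic fields, whatever their size. The proof is a
single contraction argument around an explicit shear flow. It needs no
conformal map, no limiting family of domains and no construction of compatible
initial data, and it quotes only classical facts about Sobolev spaces and
elliptic equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with a viscous, perfectly conducting, incompressible fluid
that occupies a moving bounded domain $\Omega(t)\subset\R^2$. Let $u$ be its
velocity, $H$ its magnetic field and $p$ the sum of the fluid and magnetic
pressures. With all physical constants equal to one, the equations of
magnetohydrodynamics (MHD) are
\begin{equation}\label{mhd}
\begin{cases}
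\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=H\cdot\nabla H,
   &\text{in }\Omega(t),\\
\partial_tH+u\cdot\nabla H=H\cdot\nabla u,&\text{in }\Omega(t),\\
\dive u=0,\quad\dive H=0,&\text{in }\Omega(t),\\
(-p\id+S(u)+H\otimes H)n=0,&\text{on }\partial\Omega(t),\\
u(0,\cdot)=u_0,\quad H(0,\cdot)=H_0,&\text{in }\Omega(0)=\Omega.
\end{cases}
\end{equation}
Here $\id$ is the identity matrix, $n$ is the outer unit normal,
$(\nabla u)_{ij}=\partial_ju^i$ and $S(u)=\nabla u+(\nabla u)^\top$. The domain
moves with the fluid: $\Omega(t)=X(t,\Omega)$, where $X$ is the flow map of
$u$. The data have to satisfy
\begin{equation}\label{compat}
\dive u_0=\dive H_0=0\ \text{ in }\Omega,\qquad
n^\perp\cdot(S(u_0)+H_0\otimes H_0)n=0\ \text{ on }\partial\Omega .
\end{equation}

We prove the following theorem, in which
$\K^j=L^2_tH^j_x\cap H^{j/2}_tL^2_x$.

\begin{theorem}\label{main}
Let $k\ge4$ be an integer. There is a bounded connected domain $\Omega$ with
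$C^\infty$ boundary that has the following property. For every divergence free
$H_0\in H^k(\Omega)$ there are a velocity $u_0\in H^k(\Omega)$ satisfying
\eqref{compat}, a time $t^*>0$ and a classical solution $(u,p,H)$ of
\eqref{mhd} on $[0,t^*)$ that forms a splash singularity at $t^*$. That is:
\begin{enumerate}
\item the solution is regular up to $t^*$: on $(0,t^*)\times\Omega$,
\begin{gather*}
X\in H^1_tH^{k+1}_x,\qquad \det\nabla X=1,\qquad u\circ X\in\K^{k+1},\\
\nabla(p\circ X)\in\K^{k-1},\qquad H\circ X\in H^1_tH^k_x\cap H^2_tH^{k-2}_x;
\end{gather*}
\item $X(t,\cdot)$ is an embedding of $\overline\Omega$ for $0\le t<t^*$;
\item $X(t^*,\cdot)$ is injective in $\Omega$, and the regular $C^{k-1}$ curve
$X(t^*,\partial\Omega)$ self-intersects in at least one point.
\end{enumerate}
\end{theorem}

This is the main theorem of Hao and Yang \cite[Theorems 1.1 and 6.2]{HY}, who
take $k$ large. The regularity in (1) is higher than theirs. The domain
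$\Omega$ depends only on $k$. In particular, the domain for $k=4$ produces a
splash for every divergence free field of class $H^4$ or better.

Splash singularities were discovered for water waves by Castro, C\'ordoba,
Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG13}, and were constructed for
the three-dimensional Euler equations by Coutand and Shkoller \cite{CS14}. For
the Navier--Stokes equations there are two methods. The one in \cite{CCFGG19}
opens the splash domain by a conformal map and then proves local existence and
stability. The one in \cite{CS19} proves energy estimates that are uniform
along a sequence of domains with a closing gap. The first method was applied to
viscoelastic fluids in \cite{DMS}. Giga and Gu \cite{GG} recently included
surface tension by working on a flat manifold that is not embedded.

For viscous MHD we know of two proofs, one by each method. Hao and Yang
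\cite{HY} follow \cite{CCFGG19}. They iterate on the velocity, the pressure,
the flow map and the field, and then compare the solutions issuing from two
nearby domains. Hong, Luo and Zhao \cite{HLZ} follow \cite{CS19}. Their proof
also works in three dimensions, and uses specially constructed fields tangent
to the boundary. Self-intersection in ideal MHD is studied in \cite{CEH,LY}.

In both viscous proofs the initial gap is chosen smaller than the distance that
the boundary travels during the time of local existence. That time depends on
the size of $H_0$, and so does the resulting domain. Theorem \ref{main}, like
the statement in \cite{HY}, fixes the domain first. We therefore keep the gap
fixed and close it with a large velocity. The argument runs as follows.

\begin{itemize}
\item We dilate the domain by a large factor $R$. The scaling of \eqref{mhd}
makes the magnetic stress as small as we wish, and it makes the boundary almost
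flat at unit scale. All our constants are then independent of the domain.

\item In Lagrangian coordinates the field is given by an explicit formula, and
the pressure can be made to enter linearly. The fixed point argument thus has a
single unknown, the velocity.

\item An explicit shear flow pushes one arm of the domain across the gap
(Fig.~\ref{fig}). Its error is $O(\delta/R)$ on a set of area $2R^2$, where
$\delta$ is the size of the shear. Hence it is $O(\delta)$ in Sobolev norms,
uniformly in $R$.

\item We correct the error by the contraction principle, \emph{without
prescribing the initial velocity}. We read off $u_0$ from the solution at the
end, so no compatibility condition ever has to be arranged.

\item The resulting flow map is injective at time $0$ and is not injective at
time $1$. The first loss of injectivity is the splash.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.62]
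\fill[black!15] (-1,0) rectangle (1,1);
\draw[rounded corners=4pt] (2.4,1.2)--(2.4,-.6)--(1,-.6)--(1,3.4)--(-1,3.4)
 --(-1,-1.8)--(3.8,-1.8)--(3.8,3.4)--(2.4,3.4)--(2.4,3);
\draw (2.4,3)..controls(2.4,2.5)and(1.4,2.6)..(1.4,2.1)
 ..controls(1.4,1.6)and(2.4,1.7)..(2.4,1.2);
\node at (0,.5){\small hinge};
\node at (0,2.7){\small arm};
\node at (1.4,-1.25){\small body};
\draw[->] (-.5,1.9)--(.5,1.9);
\begin{scope}[xshift=8cm]
\fill[black!15] (-1,0)--(1,0)--(1.4,1)--(-.6,1)--cycle;
\draw[rounded corners=4pt] (2.4,1.2)--(2.4,-.6)--(1,-.6)--(1,0)--(1.4,1)
 --(1.4,3.4)--(-.6,3.4)--(-.6,1)--(-1,0)--(-1,-1.8)--(3.8,-1.8)--(3.8,3.4)
 --(2.4,3.4)--(2.4,3);
\draw (2.4,3)..controls(2.4,2.5)and(1.4,2.6)..(1.4,2.1)
 ..controls(1.4,1.6)and(2.4,1.7)..(2.4,1.2);
\fill (1.4,2.1) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\caption{The initial domain and the splash.}\label{fig}
\end{figure}

Several ingredients are borrowed. Solving past the time of contact and then
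looking back for the first contact is the strategy of \cite{CCFGG19,CS19,GG}.
The formula for the field is Cauchy's; see \cite{GW} for its use in free
boundary MHD. The spaces $\K^j$ and the Laplace transform treatment of the
linear problem follow Beale \cite{Beale}. The shear flow of
Lemma \ref{strip} is a free boundary version of Kelvin's disturbances of
Couette flow \cite{Kelvin}, and it carries the weak boundary layer familiar
from the inviscid limit \cite{MR}. Using a large velocity for a short time is a
standard device in control theory \cite{Coron}.

Section \ref{spaces} sets up the function spaces, and Section \ref{coord}
performs the dilation and the passage to Lagrangian coordinates. The
approximate solution is built in Section \ref{approx} and corrected in
Section \ref{exist}. Section \ref{splash} locates the splash. The appendix
states the classical results that we quote.

\section{Beale spaces on large domains}\label{spaces}

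Fix $k\ge4$. We call a smooth bounded domain $O$ \emph{admissible} if every
boundary point is the origin of Cartesian coordinates in which
\[
O\cap(-3,3)^2=\{y\in(-3,3)^2:y_2>\gamma(y_1)\},\qquad
\|\gamma\|_{C^{k+3}}\le\tfrac1{10}.
\]
If $\Omega$ is any smooth bounded domain, then $R\Omega$ is admissible for all
large $R$. \emph{Throughout, $C$ depends only on $k$ and on fixed cut-off
functions. It does not depend on the admissible domain, on $H_0$, or on the
parameters $\delta$ and $R$.}

A \emph{boundary patch} is a pair $U=O\cap(-1,1)^2$, $U'=O\cap(-2,2)^2$ in the
coordinates above. An \emph{interior patch} is a pair of concentric discs
$U\subset U'\subset O$ of radii $\frac14$ and $\frac12$. Take as centres
maximal $\frac14$-separated subsets of $\partial O$ and of
$\{y\in O:\operatorname{dist}(y,\partial O)\ge\frac12\}$. Then the sets $U$
cover $O$, and the overlap of the sets $U'$ is bounded by an absolute constant.
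So estimates on patches can be squared and summed.

For admissible $O$ we put
\[
\K^j=L^2(0,1;H^j(O))\cap H^{j/2}(0,1;L^2(O)),
\]
and denote its norm by $\|\cdot\|_j$. The $C^j$ norm refers to all derivatives
of order at most $j$ in $(t,y)\in[0,1]\times\overline O$.

\begin{lemma}\label{algebra}
Let $3\le j\le k+1$. Then $\K^j\subset C([0,1];H^{j-1}(O))$, and
\begin{gather}
\|\nabla v\|_{j-1}+\|v_t\|_{j-2}+\Big\|\int_0^tv\Big\|_j
 +\sup_t\|v(t)\|_{H^{j-1}}\le C\|v\|_j,\label{linear}\\
\|vw\|_j\le C\|v\|_j\|w\|_j,\qquad
\|vw\|_j\le C\|v\|_{C^j}\|w\|_j.\label{product}
\end{gather}
Moreover, let $\N$ be a fixed polynomial without constant or linear terms. If
$\|\xi\|_{C^j}$, $\|\eta\|_j$ and $\|\tilde\eta\|_j$ are at most $r\le1$, then
\begin{equation}\label{poly}
\|\N(\xi+\eta)-\N(\xi+\tilde\eta)\|_j\le C_{\N}\,r\,\|\eta-\tilde\eta\|_j .
\end{equation}
\end{lemma}

\begin{proof}
Time integration and multiplication by a $C^j$ function are bounded on
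$L^2(0,1;H^j)$ and on $H^i(0,1;L^2)$ for integers $0\le i\le j$. By
interpolation they are bounded on $\K^j$.

For the other bounds, extend to $\R\times\R^2$ by reflection in $t$ and by
Lemma \ref{A1}(1). The norm becomes $\|\rho^j\hat v\|_{L^2}$ with
$\rho(\omega,\zeta)=(1+|\omega|+|\zeta|^2)^{1/2}$. The bounds for $\nabla v$
and $v_t$ are now immediate. The continuity in time and the bound for $v(t)$
follow from $\int\rho^{-2j}d\omega\le C(1+|\zeta|^2)^{1-j}$. Since $j>2$, we
have $\rho^{-j}\in L^2(\R^3)$, so $\|\hat v\|_{L^1}\le C\|v\|_j$. The first
product estimate then follows from $\rho(z+z')^j\le C(\rho(z)^j+\rho(z')^j)$
and Young's inequality.

Finally, each term of the difference in \eqref{poly} contains one factor from
$\eta-\tilde\eta$ and at least one factor from $\xi$, $\eta$ or $\tilde\eta$.
So \eqref{poly} follows from \eqref{product}.
\end{proof}

\section{Coordinate transformations}\label{coord}

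If $(u,p,H)$ solves \eqref{mhd} with initial domain $R\Omega$, then
\begin{equation}\label{scaling}
(Ru,\ R^2p,\ RH)(R^2t,Rx)
\end{equation}
solves it with initial domain $\Omega$. We may therefore work on $O=R\Omega$
with the initial field $b(y)=R^{-1}H_0(y/R)$. For $R\ge1$ its stress
$M=b\otimes b$ satisfies
\begin{equation}\label{Msmall}
\|M\|_{H^k(O)}\le R^{-1}\|H_0\otimes H_0\|_{H^k(\Omega)}.
\end{equation}

For a map $X:[0,1]\times\overline O\to\R^2$ we write
\[
F=\nabla X,\qquad A=\adj F,\qquad
\Sigma=\big(F_tA+(F_tA)^\top\big)A^\top+FM .
\]
Here $\adj$ is the adjugate, so that $AF=(\det F)\id$. On $2\times2$ matrices
it is a linear map. The divergence of a matrix $T$ is
$(\dive T)_i=\sum_j\partial_jT_{ij}$. We shall solve the system
\begin{equation}\label{lag}
\begin{cases}
F^\top(X_{tt}-\dive\Sigma)+\nabla q=0,&\text{in }(0,1)\times O,\\
\partial_t\det F=0,&\text{in }(0,1)\times O,\\
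(F^\top\Sigma-q\id)n=0,&\text{on }(0,1)\times\partial O,\\
X(0,y)=y,&\text{in }O.
\end{cases}
\end{equation}
It makes sense whether or not $X(t,\cdot)$ is injective, and it places no
condition on $X_t(0,\cdot)$.

\begin{lemma}\label{euler}
Let $(X,q)$ solve \eqref{lag} with $X_t\in\K^{k+1}$ and $\nabla q\in\K^{k-1}$.
Suppose that $X(t,\cdot)$ is injective on $\overline O$ for $0\le t<T$. Then
\[
u\circ X=X_t,\qquad p\circ X=q,\qquad H\circ X=Fb
\]
define a classical solution of \eqref{mhd} on $[0,T)$, with initial domain $O$
and initial field $b$. Its initial velocity lies in $H^k(O)$, and the data
satisfy \eqref{compat}.
\end{lemma}

\begin{proof}
By Lemma \ref{algebra}, $X_t\in C([0,1];H^k)\subset C([0,1];C^2(\overline O))$,
and $X_{tt}$ and $\nabla q$ are continuous. So is $q$, because the boundary
condition gives its boundary values. We have $\det F=1$, hence $A=F^{-1}$ and
$(\nabla u)\circ X=F_tA$. For vectors $v$ and matrices $T$, Piola's identity
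$\dive A^\top=0$ gives
\[
(\dive v)\circ X=\dive(A\,v\circ X),\qquad
(\dive T)\circ X=\dive\big((T\circ X)A^\top\big).
\]
Now $(\dive u)\circ X=\partial_t\det F=0$ and $(\dive H)\circ X=\dive b=0$. The
identity $\partial_t(Fb)=(F_tA)Fb$ is the equation for $H$. Finally,
$\Sigma=((S(u)+H\otimes H)\circ X)A^\top$, and $A^\top n$ is normal to
$X(t,\partial O)$. Multiplying the first and third lines of \eqref{lag} by
$A^\top$ therefore gives the momentum equation and the boundary condition. By
continuity the equations hold at $t=0$, which gives \eqref{compat}.
\end{proof}

\section{An approximate solution}\label{approx}

We begin with an exact solution in an infinite strip. It consists of a shear of
rate $a$ and a layer along each side that cancels the tangential stress.

\begin{lemma}\label{strip}
Let $R\ge1$. There are smooth functions $Z$ and $Q$ of
$(t,y_1,a)\in[0,1]\times[-R,R]\times[-1,1]$, vanishing at $a=0$, such that for
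every multi-index $\alpha$
\begin{equation}\label{ZQ}
|\partial^\alpha Z|\le C_\alpha e^{|y_1|-R},\qquad
|\partial^\alpha Q|\le C_\alpha ,
\end{equation}
with $C_\alpha$ independent of $R$, and such that for each $a$ the pair
\[
X=y_1e_1+(y_2+Z)\tau,\qquad q=Q,\qquad\text{where }\tau=(ta,1)^\top,
\]
solves \eqref{lag} with $M=0$ in the strip $|y_1|<R$.
\end{lemma}

\begin{proof}
In this proof a prime denotes $\partial/\partial y_1$. Put $\nu=(1,-ta)^\top$
and $m=1+t^2a^2$, so that $\tau\cdot\nu=0$ and $|\tau|^2=|\nu|^2=m$. We look
for $Z$ in the form $Z=\int_0^tV/m\,dt$, which gives $X(0,y)=y$.

The columns of $F$ are $e_1+Z'\tau$ and $\tau$. Hence $\det F=1$, and the rows
of $A$ are $\nu$ and $e_2-Z'\nu$. It follows that
\[
F_tA=(Z_t'\tau+aZ'e_1)\otimes\nu+ae_1\otimes(e_2-Z'\nu)
    =Z_t'\,\tau\otimes\nu+a\,e_1\otimes e_2 .
\]
Since $\Sigma$ does not depend on $y_2$, we get
\[
\Sigma e_1=V'\tau+a(-ta,1)^\top,\qquad \dive\Sigma=V''\tau,\qquad
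X_{tt}=Z_{tt}\tau+2aZ_te_1 .
\]
After multiplication by $A^\top$, the first line of \eqref{lag} reads
$X_{tt}-\dive\Sigma+Q'\nu=0$, and the third reads $\Sigma e_1=Q\nu$. Their
components along $\tau$ and $\nu$ are
\begin{align}
V_t&=mV'',& mV'&=-a(1-t^2a^2)\quad\text{at }y_1=\pm R,\label{heat}\\
m^2Q'&=-2aV,& mQ&=-2ta^2\quad\text{at }y_1=\pm R.\label{press}
\end{align}

In the variable $\theta=t+a^2t^3/3$, \eqref{heat} is a Neumann problem for the
heat equation $V_\theta=V''$. Write the Neumann datum $-a(1-t^2a^2)/m$ as a
function of $(\theta,a)$, and multiply it by a fixed cut-off in $\theta$ that
equals $1$ on $[0,\frac43]$. Call the result $\beta(\theta,a)$. With
$\lambda=1+i\omega$ and
$\hat\beta(\lambda,a)=\int_\R e^{-\lambda\theta}\beta\,d\theta$, set
\[
V=\frac1{2\pi}\int_\R e^{\lambda\theta}\,
\frac{\sinh(\sqrt\lambda\,y_1)}{\sqrt\lambda\,\cosh(\sqrt\lambda\,R)}\,
\hat\beta(\lambda,a)\,d\omega .
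\]
The function $\hat\beta$ and its $a$-derivatives decay rapidly in $\omega$.
Since $\operatorname{Re}\sqrt\lambda\ge1$ and $R\ge1$,
\[
\max\{|\sinh(\sqrt\lambda\,y_1)|,|\cosh(\sqrt\lambda\,y_1)|\}
\le4e^{|y_1|-R}\,|\cosh(\sqrt\lambda\,R)| .
\]
So $V$ is smooth and $|\partial^\alpha V|\le C_\alpha e^{|y_1|-R}$. It is real,
solves \eqref{heat}, vanishes at $a=0$ and is odd in $y_1$. Because $V$ is odd,
\[
Q=-\frac{2ta^2}{m}+\frac{2a}{m^2}\int_{y_1}^RV\,dy_1
\]
satisfies \eqref{press} at both ends. The bounds \eqref{ZQ} follow from those
for $V$.
\end{proof}

We now describe the domain. Given $0<\delta\le\frac13$, let $\Omega$ be a
smooth bounded connected domain with the following two properties.
\begin{enumerate}
\item[(a)] $\Omega$ contains the \emph{hinge} $D=(-1,1)\times[0,1]$, and the
vertical sides of $D$ lie on $\partial\Omega$. Removing $D$ splits $\Omega$
into two components: the \emph{arm}, attached to the top of $D$, and the
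\emph{body}, attached to the bottom.
\item[(b)] There is a point $x_+$ in the arm such that $x_-=x_++\delta e_1$
lies in the body.
\end{enumerate}
Such domains exist for every $\delta$. Take a U-shaped domain whose right prong
has a bump that comes within distance $\delta/2$ of the left prong, as in
Fig.~\ref{fig}. We use the same names for the three parts of $O=R\Omega$.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac14]$, $\chi=1$ on
$[\frac34,\infty)$ and $0\le\chi'\le3$. We let the shear rate vary slowly along
the hinge, $a=a(y_2)=\delta\chi'(y_2/R)$, and define
\begin{equation}\label{Xbar}
(\bar X,\bar q)=
\begin{cases}
(y+t\delta Re_1,\ 0),&\text{in the arm},\\
\big(y+t\delta R\chi(y_2/R)e_1+Z\tau,\ Q\big),&\text{in the hinge},\\
(y,\ 0),&\text{in the body}.
\end{cases}
\end{equation}
Here $Z$, $Q$ and $\tau$ are evaluated at $a=a(y_2)$. Since $Z$ and $Q$ vanish
at $a=0$, the pair $(\bar X,\bar q)$ is smooth on $[0,1]\times\overline O$, and
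$\bar X(0,y)=y$. Let $\bar F$ and $\bar\Sigma$ be the matrices associated with
$\bar X$ and $M=0$. We measure errors in the norm
\[
\|(f,G,h)\|_\Y=\|f\|_{k-1}+\|\dive G\|_k+\|G\|_{k-1}+\|G_t\|_{k-1}+\|h\|_k ,
\]
where $f$ and $G$ are vectors and $h$ is a matrix, all defined on
$(0,1)\times O$.

\begin{proposition}\label{residual}
We have $\|\bar F-\id\|_{C^{k+1}}+\|\bar X_{tt}\|_{C^{k-1}}\le C\delta$.
Moreover,
\[
\bar F^\top(\bar X_{tt}-\dive\bar\Sigma)+\nabla\bar q=\bar f,\qquad
\partial_t\det\bar F=\dive\bar G,\qquad
(\bar F^\top\bar\Sigma-\bar q\id)n=\bar hn\ \text{ on }\partial O,
\]
with $\|(\bar f,\bar G,\bar h)\|_\Y\le C\delta$.
\end{proposition}

\begin{proof}
On the arm and on the body, $\bar X$ is a translation with constant speed and
$\bar q=0$. There we take $\bar f$, $\bar G$ and $\bar h$ to be zero.

On the hinge, let $F^a$ and $\Sigma^a$ be the matrices of the solution in
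Lemma \ref{strip}, evaluated at $(t,y_1,a(y_2))$. Then $\bar X_{tt}=(Z\tau)_{tt}$
is the acceleration of that solution, and
\begin{equation}\label{frozen}
\bar F-F^a=\frac{da}{dy_2}\,\partial_a(Z\tau)\otimes e_2 .
\end{equation}
We have $|a|\le3\delta$, and each derivative of $a$ of positive order is
$O(\delta/R)$. Since $Z$ vanishes at $a=0$, the first assertion follows from
\eqref{ZQ}.

Call a function on the hinge \emph{negligible} if it vanishes near $y_2=0$ and
$y_2=R$, and if it and each of its derivatives in $(t,y)$ is $O(\delta/R)$. The
hinge has area $2R^2$. So a negligible function, extended by zero, has
$\K^k$ norm at most $C\delta$. It remains to find negligible $\bar f$, $\bar G$
and $\bar h$.

By \eqref{ZQ} and \eqref{frozen}, the functions $\bar F-F^a$,
$\bar\Sigma-\Sigma^a$, $\partial_2\Sigma^a$ and $\partial_2\bar q$ are
negligible. Hence $\bar f$ differs by a negligible function from
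\[
(F^a)^\top\big(\bar X_{tt}-\partial_1\Sigma^ae_1\big)+(\partial_1Q)e_1,
\]
which is zero by Lemma \ref{strip}. The matrix
$\bar h=\bar F^\top\bar\Sigma-(F^a)^\top\Sigma^a$ is negligible. It satisfies
the required identity because $(F^a)^\top\Sigma^an=Qn$ at $y_1=\pm R$.
Finally, $\det F^a=1$. So by \eqref{ZQ} and \eqref{frozen}, the function
$\partial_t\det\bar F$ and each of its derivatives is
$O(\delta R^{-1}e^{|y_1|-R})$. Therefore
$\bar G=e_1\int_0^{y_1}\partial_t\det\bar F\,dy_1$ is negligible.
\end{proof}

\section{Existence of solutions for system \eqref{lag}}\label{exist}

We first consider the Stokes system with no initial condition:
\begin{equation}\label{stokes}
\begin{cases}
w_t-\dive S(w)+\nabla\varpi=f,\quad\dive w=\dive G,&\text{in }(0,1)\times O,\\
(S(w)-\varpi\id)n=hn,&\text{on }(0,1)\times\partial O.
\end{cases}
\end{equation}

\begin{lemma}\label{inverse}
Let $O$ be admissible. There is a linear map that assigns to each $(f,G,h)$ of
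finite $\Y$ norm a solution $(w,\varpi)$ of \eqref{stokes} with
$\|w\|_{k+1}+\|\nabla\varpi\|_{k-1}\le C\|(f,G,h)\|_\Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $G=0$.} For each $t$, let $\phi\in H^1_0(O)$ solve
$\Delta\phi=\dive G$. The map $G\mapsto\nabla\phi$ is an orthogonal projection
in $L^2(O)$ that does not depend on $t$. So
\[
\|\nabla\phi\|_{H^{(k+1)/2}(0,1;L^2)}\le C(\|G\|_{k-1}+\|G_t\|_{k-1}).
\]
Summing Lemma \ref{A2}(1) over the patches gives
$\|\nabla\phi\|_{H^{k+1}}\le C(\|\dive G\|_{H^k}+\|G\|_{L^2})$ for each $t$.
Thus $\|\nabla\phi\|_{k+1}\le C\|(f,G,h)\|_\Y$. Subtracting $\nabla\phi$ from
$w$ and using \eqref{linear}, we may assume that $G=0$.

\emph{Step 2: the resolvent problem.} Let $\lambda=1+i\omega$,
$f\in H^{k-1}(O)$ and $h\in H^k(O)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for
the norm and the inner product of $L^2(O)$. With $\lambda w$ in place of $w_t$,
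the weak form of \eqref{stokes} is $\dive w=0$ and
\begin{equation}\label{weak}
\lambda(w,\psi)+\tfrac12(S(w),S(\psi))-(\varpi,\dive\psi)
=(f+\dive h,\psi)+(h,\nabla\psi),\qquad\psi\in H^1(O).
\end{equation}
Korn's inequality and the Lax--Milgram lemma give a unique divergence free
$w\in H^1(O)$ that satisfies \eqref{weak} for all divergence free $\psi$. Since
$\dive:H^1(O)\to L^2(O)$ is onto, there is then a unique $\varpi\in L^2(O)$ for
which \eqref{weak} holds for all $\psi$.

Take $\psi=w$. Since $\operatorname{Re}\lambda>0$ and $|\lambda|\ge1$, Korn's
inequality yields
$|\lambda|\|w\|^2+\|\nabla w\|^2\le C(\|f+\dive h\|\|w\|+\|h\|\|\nabla w\|)$.
Hence
\begin{equation}\label{energy}
|\lambda|\|w\|\le C\big(\|f\|+\|h\|_{H^1}+|\lambda|^{1/2}\|h\|\big).
\end{equation}

Repeated use of Lemma \ref{A2}(2), with force $f-\lambda w$, shows that
$w\in H^{k+1}(O)$. The pressure satisfies
$\nabla\varpi=f-\lambda w+\dive S(w)$ in $O$ and $\varpi=n\cdot(S(w)-h)n$ on
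$\partial O$. By Lemma \ref{A1}(2), on a boundary patch we therefore have
\[
\|\varpi\|_{L^2(U')}\le
C\big(\|f-\lambda w\|_{L^2(U')}+\|w\|_{H^2(U')}+\|h\|_{H^1(U')}\big).
\]
On an interior patch the same bound holds for $\varpi$ minus its mean. Insert
this in Lemma \ref{A2}(2) and sum over the patches. As $k-1\ge2$, we obtain
\begin{equation}\label{elliptic}
\|w\|_{H^{k+1}}\le
C\big(\|f\|_{H^{k-1}}+\|h\|_{H^k}+|\lambda|\|w\|_{H^{k-1}}\big).
\end{equation}
By Lemma \ref{A1}(1), the interpolation inequalities
\begin{align*}
|\lambda|\|w\|_{H^{k-1}}&\le\varepsilon\|w\|_{H^{k+1}}
   +C_\varepsilon|\lambda|^{\frac{k+1}2}\|w\|,\\
|\lambda|^{\frac{k-1}2}\|h\|_{H^1}&\le
   C\big(\|h\|_{H^k}+|\lambda|^{\frac k2}\|h\|\big)
\end{align*}
hold uniformly in $O$. Multiply \eqref{energy} by $|\lambda|^{(k-1)/2}$ and
combine it with \eqref{elliptic} to get
\begin{equation}\label{resolvent}
\|w\|_{H^{k+1}}+|\lambda|^{\frac{k+1}2}\|w\|\le
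C\big(\|f\|_{H^{k-1}}+|\lambda|^{\frac{k-1}2}\|f\|
+\|h\|_{H^k}+|\lambda|^{\frac k2}\|h\|\big).
\end{equation}

\emph{Step 3: return to the time variable.} By a fixed reflection and cut-off,
extend $f$ and $h$ to functions of $t\in\R$ supported in $[-1,2]$. Take the
Fourier transforms in $t$ of $e^{-t}f$ and $e^{-t}h$, and apply Step 2 at each
frequency $\omega$. Then invert the transform, multiply by $e^t$ and restrict
to $(0,1)$. This gives a real solution of \eqref{stokes} that depends linearly
on the data. The bound for $w$ follows from \eqref{resolvent} and Plancherel's
theorem. The bound for $\nabla\varpi$ then follows from the equation.
\end{proof}

We can now correct the approximate solution.

\begin{theorem}\label{solution}
There is $\delta\in(0,\frac13]$, depending only on $k$, for which the following
holds. Let $\Omega$ satisfy {\rm(a)}, let $O=R\Omega$ be admissible with
$R\ge1$, and let $\|M\|_{H^k(O)}\le\delta$. Then \eqref{lag} has a solution
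with $X_t\in\K^{k+1}$ and $\nabla q\in\K^{k-1}$ such that
\begin{equation}\label{close}
|X-\bar X|\le1,\qquad|\nabla X-\id|\le\tfrac12
\qquad\text{on }[0,1]\times\overline O,
\end{equation}
where matrices carry the operator norm.
\end{theorem}

\begin{proof}
Put $E=F-\id$ and $\bar E=\bar F-\id$. Since $A=\id+\adj E$, we can write
\begin{align*}
F^\top(X_{tt}-\dive\Sigma)&=X_{tt}-\dive S(X_t)-\dive M
   +\N_1(E,E_t,M,\nabla E,\nabla E_t,\nabla M,X_{tt}),\\
F^\top\Sigma&=S(X_t)+M+\N_2(E,E_t,M),\\
\partial_t\det F&=\dive X_t+\N_3(E,E_t),
\end{align*}
where the $\N_i$ are fixed polynomials without constant or linear terms, and
$\N_3=\trace((\adj E)E_t)$. We look for a solution of the form
\[
X=\bar X+Y,\qquad Y=\int_0^tw,\qquad q=\bar q+\varpi .
\]
Let $[\N_i]$ be the value of $\N_i$ for $(X,M)$ minus its value for
$(\bar X,0)$. For $2\times2$ matrices,
$\trace((\adj B)B')=\trace((\adj B')B)$. Both $E$ and $\bar E_t$ are gradients,
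so Piola's identity gives
\begin{equation}\label{divform}
[\N_3]=\trace\big((\adj E)\nabla w+(\adj\bar E_t)\nabla Y\big)=\dive G_1,
\qquad G_1=(\adj E)w+(\adj\bar E_t)Y .
\end{equation}
By Proposition \ref{residual}, $(X,q)$ solves \eqref{lag} if and only if
$(w,\varpi)$ solves \eqref{stokes} with data
\[
(f,G,h)=\Phi(w):=\big(-\bar f+\dive M-[\N_1],\ \ -\bar G-G_1,\ \
-\bar h-M-[\N_2]\big).
\]
The pressure does not appear in $\Phi$.

Let $\|w\|_{k+1}\le r$, where $r\ge\delta$ is small in terms of $k$. We use
\eqref{linear} and Proposition \ref{residual}.
\begin{itemize}
\item The arguments of $\N_2$ and $\N_3$ are
$(\bar E,\bar E_t,0)+(\nabla Y,\nabla w,M)$. The first summand has $C^k$ norm
at most $C\delta$, and the second has $\K^k$ norm at most $Cr$.
\item The arguments of $\N_1$ split in the same way, with $k-1$ in place of
$k$.
\item Both $G_1$ and
\[
\partial_tG_1=(\adj E_t)w+(\adj E)w_t+(\adj\bar E_{tt})Y+(\adj\bar E_t)w
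\]
are quadratic forms in quantities that also split in this way, with index
$k-1$. They vanish when $w=0$.
\end{itemize}
In each case the part that depends on $w$ is linear in $w$, and its norm is at
most $C\|w\|_{k+1}$. Since $k-1\ge3$, we can apply \eqref{poly} to each of
these terms; by \eqref{divform} this also covers $\dive G_1$. Together with
Proposition \ref{residual} and $\|M\|_k\le C\delta$, we obtain
\[
\|\Phi(0)\|_\Y\le C\delta,\qquad
\|\Phi(w)-\Phi(\tilde w)\|_\Y\le Cr\|w-\tilde w\|_{k+1}
\]
for $w$ and $\tilde w$ in the closed ball of radius $r$ of $\K^{k+1}$.

Let $\Psi(w)$ be the velocity that Lemma \ref{inverse} assigns to $\Phi(w)$.
There is $C_0\ge1$, depending only on $k$, such that
$\|\Psi(0)\|_{k+1}\le C_0\delta$ and $\Psi$ has Lipschitz constant at most
$C_0r$ on the ball. Take $r=2C_0\delta$, with $\delta$ so small that
$C_0r\le\frac12$. Then $\Psi$ is a contraction of the ball into itself, and its
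fixed point solves \eqref{lag}. Finally, \eqref{linear} and the Sobolev
embedding give $|Y|+|\nabla Y|+|\bar E|\le C\delta$. This implies \eqref{close}
once $\delta$ is small enough.
\end{proof}

\section{Existence of splash singularity}\label{splash}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Theorem \ref{solution}, and fix a domain $\Omega$ satisfying
(a) and (b). Now let a divergence free $H_0\in H^k(\Omega)$ be given. Put
$y_\pm=Rx_\pm$, and choose $R\ge1$ so large that
\begin{itemize}
\item $O=R\Omega$ is admissible;
\item $\|M\|_{H^k(O)}\le\delta$, which is possible by \eqref{Msmall};
\item the closed disc $\overline B(y_+,4)$ lies in the arm of $O$.
\end{itemize}
Let $(X,q)$ be the solution given by Theorem \ref{solution}.

We record two consequences of the bound $|\nabla X-\id|\le\frac12$. First,
\begin{equation}\label{open}
\overline B(y,\rho)\subset O\quad\Longrightarrow\quad
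X\big(t,\overline B(y,\rho)\big)\supset\overline B\big(X(t,y),\rho/2\big).
\end{equation}
Indeed, for $x$ in the last disc, $z\mapsto z-X(t,z)+x$ is a contraction of
$\overline B(y,\rho)$ into itself. Second, by admissibility, two points
$y,z\in\overline O$ with $|y-z|\le\frac14$ are joined in $\overline O$ by a
path of length at most $\frac32|y-z|$. Integrating $\nabla X-\id$ along it
gives
\begin{equation}\label{local}
|X(t,y)-X(t,z)|\ge\tfrac14|y-z|\qquad\text{if }|y-z|\le\tfrac14 .
\end{equation}

Let $J$ be the set of $t\in[0,1]$ for which $X(t,\cdot)$ is not injective on
$\overline O$. By \eqref{local} and compactness, $J$ is closed. Clearly
$0\notin J$. By \eqref{Xbar} we have $\bar X(1,y_+)=\bar X(1,y_-)$, so
\eqref{close} gives $|X(1,y_+)-X(1,y_-)|\le2$. By \eqref{open}, some point of
$\overline B(y_+,4)$ has the same image as $y_-$ at time $1$. Since $y_-$ lies
in the body, it follows that $1\in J$. Thus $T=\min J$ exists and is positive.

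Let $y\ne z$ be any points of $\overline O$ with $X(T,y)=X(T,z)$. Suppose that
$y\in O$, and choose $\rho>0$ with $\overline B(y,\rho)\subset O\setminus\{z\}$.
For $t<T$ close to $T$ we have $|X(t,y)-X(t,z)|\le\rho/2$. Then \eqref{open}
shows that $t\in J$, which contradicts the choice of $T$. So $y\in\partial O$,
and likewise $z\in\partial O$. Hence $X(T,\cdot)$ is injective in $O$ and
identifies at least two boundary points. The curve $X(T,\partial O)$ is regular
and of class $C^{k-1}$, because $\det F=1$ and
$X\in C([0,1];H^{k+1})\subset C([0,1];C^{k-1}(\overline O))$.

Lemma \ref{euler} now gives a classical solution of \eqref{mhd} on $[0,T)$. The
scaling \eqref{scaling} turns it into a solution with initial domain $\Omega$,
initial field $H_0$ and
\[
u_0(x)=R\,X_t(0,Rx)\in H^k(\Omega),\qquad t^*=T/R^2 .
\]
We have just proved assertions (2) and (3). Assertion (1) follows from
$X_t\in\K^{k+1}$, $\nabla q\in\K^{k-1}$ and $H\circ X=Fb$, since
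$F_t\in\K^k$ and $F_{tt}\in\K^{k-2}$.
\end{proof}

\begin{remark}
At each contact point the two arcs are tangent and have opposite normals, since
otherwise $X(t^*,\cdot)$ would not be injective in $\Omega$. As in \cite{HY},
we do not claim that there is only one contact point. The proof applies to
every domain that satisfies (a) and (b), and it imposes no boundary condition
on $H_0$.
\end{remark}

\appendix
\section{Classical estimates}

We list the results quoted above. In both lemmas $O$ is admissible and $(U,U')$
is a patch. The constants in these results depend only on the size of the
patches and on the bounds for the graphs $\gamma$, so here they depend only on
$k$.

\begin{lemma}\label{A1}
\begin{enumerate}
\item {\rm(\cite[Chapter VI, \S3]{Stein})} There is one linear extension
operator that maps $H^j(O)$ into $H^j(\R^2)$, with norm at most $C$, for all
$0\le j\le k+1$.
\item {\rm(Korn, Poincar\'e and trace inequalities; see
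\cite[Chapter I]{OSY})} For vector fields $w$ and functions $\phi$ in
$H^1(U')$, with $\phi_{U'}$ the mean of $\phi$,
\[
\|\nabla w\|_{L^2(U')}\le C(\|S(w)\|_{L^2(U')}+\|w\|_{L^2(U')}),\qquad
\|\phi-\phi_{U'}\|_{L^2(U')}\le C\|\nabla\phi\|_{L^2(U')} .
\]
On a boundary patch, with $\Gamma=\partial O\cap\partial U'$,
\[
\|\phi\|_{L^2(U')}\le C(\|\nabla\phi\|_{L^2(U')}+\|\phi\|_{L^2(\Gamma)}),
\qquad\|\phi\|_{L^2(\Gamma)}\le C\|\phi\|_{H^1(U')} .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{A2}
\begin{enumerate}
\item {\rm(\cite[\S\S8.3--8.4]{GT})} If $\phi\in H^1_0(O)$ and
$\Delta\phi\in H^k(O)$, then $\phi\in H^{k+2}(O)$ and
\[
\|\nabla\phi\|_{H^{k+1}(U)}\le
C(\|\Delta\phi\|_{H^k(U')}+\|\nabla\phi\|_{L^2(U')}).
\]
\item {\rm(\cite[\S10]{ADN}; see also \cite[\S IV.7]{BF})} Let $2\le j\le k+1$,
$f\in H^{j-2}(O)$ and $h\in H^{j-1}(O)$. Let $(w,\varpi)\in H^1(O)\times L^2(O)$
be a weak solution of the stationary problem
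\[
-\dive S(w)+\nabla\varpi=f,\quad\dive w=0\ \text{ in }O,\qquad
(S(w)-\varpi\id)n=hn\ \text{ on }\partial O .
\]
Then $(w,\varpi)\in H^j(O)\times H^{j-1}(O)$ and
\[
\|w\|_{H^j(U)}\le C\big(\|f\|_{H^{j-2}(U')}+\|h\|_{H^{j-1}(U')}
+\|w\|_{H^1(U')}+\|\varpi\|_{L^2(U')}\big).
\]
On an interior patch, $\varpi$ may be replaced by $\varpi-\varpi_{U'}$.
\end{enumerate}
\end{lemma}

\end{document}
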